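\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\WB}{\mathbb W}
\newcommand{\dW}{\,d\mathcal W}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}

\title[Local existence for the stochastic Euler equations]
{A short proof of local existence for the stochastic Euler equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Glatt-Holtz and Vicol that the stochastic Euler equations in a bounded domain have a unique maximal pathwise solution in $W^{m,p}$, for $p\ge2$ and $m>d/p+1$. We delay the advecting velocity and the argument of the noise, and solve the resulting linear equation along characteristics. The approximations converge almost surely on the given probability space. The limit of their running Lipschitz norms gives the maximal time of existence together with the blow-up criterion. The proof uses no cut-off, no compactness of laws and no regularity above $W^{m,p}$, and it requires less of the noise than the original.
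\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\DD\subset\RR^d$, $d\geq2$, be a smooth bounded domain with outer normal $\nn$. This paper concerns the initial value problem for the stochastic Euler equations
\begin{align}
&du+(u\cdot\nabla u+\nabla\pi)\,dt=\sigma(t,u)\dW,\label{eq:E1}\\
&\nabla\cdot u=0,\qquad u\cdot\nn|_{\partial\DD}=0,\label{eq:E2}
\end{align}
where $\sigma\dW=\sum_{j\ge1}\sigma_j\,dW_j$ and the $W_j$ are independent Brownian motions. The main theorem of Glatt-Holtz and Vicol \cite[Theorem 4.3]{GHV} treats $d=2,3$, $p\ge2$ and integers $m>d/p+1$. It provides a unique maximal pathwise solution, continuous in $W^{m,p}$, which can cease to exist only if its $W^{1,\infty}$ norm becomes unbounded. We reprove this theorem in full. The global results of \cite{GHV} for special noises are separate theorems built on it, and we do not treat them.

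The proof in \cite{GHV} has two stages. The first constructs solutions in $H^{m+5}$ by a Galerkin scheme with cut-offs, tightness, the Skorokhod representation and the Gy\"ongy--Krylov lemma. The second descends to $W^{m,p}$ by mollifying the data and estimating a product of $W^{m+1,p}$ and $W^{m-1,p}$ norms. Gluing and maximality arguments complete the proof.

Other constructions are available in more special settings. Tang and Wang \cite{TW} avoid compactness by a Cauchy argument in a weak norm; see also \cite{KTW}. They work in Hilbert spaces, with applications on $\RR^d$ and $\mathbb T^d$, and use cut-offs, a regularization of the coefficients and a further argument for continuity in time. Bagnara, Maurelli and Xu \cite{BMX} treat bounded domains in the Hilbert setting, by Galerkin approximation and tightness. The Lagrangian method of \cite{EM,BB} was applied to additive forcing in \cite{MV,MMS,BMS}, and \cite{EMO} uses successive approximations on $\RR^3$ after reduction to a random PDE. We know of no proof other than that of \cite{GHV} which covers a boundary, nonlinear noise and all the spaces $W^{m,p}$ together.

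Our proof rests on two observations. The first is that the linear equation
\[
du+P(b\cdot\nabla u)\,dt=g\dW,
\]
where $P$ is the Leray projector and $b$ is a given random field, becomes an integral equation with bounded coefficients in $W^{m,p}$ when composed with the flow of $b$. The flow preserves volume, so the estimates follow from the Burkholder--Davis--Gundy inequality, with no It\^o formula for a norm. This one linear result is used twice. Taking $b(t)=u(t-2^{-n})$ gives global approximate solutions $u^n$, and taking $b=u$ at the end shows that the limit is continuous in $W^{m,p}$.

The second observation deals with the obstacle that leads to cut-offs: the estimates for $u^n$ hold only until $N_n(t)=\sup_{s\le t}\|u^n(s)\|_{W^{1,\infty}}$ reaches a level $R$, and this time depends on $n$. By monotonicity, a bound on $u^{n+1}-u^n$ up to the first of the two exit times also bounds $N_{n+1}\wedge R-N_n\wedge R$ afterwards. Hence $N_n$ converges to a continuous process with values in $[0,\infty]$. The time at which this process becomes infinite is the maximal time of existence. It is automatically positive, and the blow-up criterion holds by construction.

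Several ingredients are borrowed. The pressure estimate is that of Temam \cite{Temam}, and the device of dropping the constraint \eqref{eq:E2} and recovering it afterwards comes from Kato and Lai \cite{KL}. Removing a drift by an invertible family of operators is the method of the moving frame \cite{FTT}. Approximation by delay goes back to Carath\'eodory and Tonelli; see \cite{BM} for It\^o equations. Boundedness in a strong norm combined with convergence in a weak one is Kato's scheme \cite{Kato}. Approximations are compared up to the first of two exit times in \cite{MR,GHZ,GHV}, and summable rates are used for almost sure convergence under local hypotheses in \cite{Gyongy}. Our contribution is the combination of these ideas with the two observations above. We use no result of \cite{GHV} and no existence theorem for the deterministic Euler equations.

Section~\ref{sec:prelim} collects standard tools. Sections~\ref{sec:noise} and~\ref{sec:result} state the hypotheses and the theorem. Section~\ref{sec:linear} solves the linear problem, and Section~\ref{sec:construction} proves the theorem.

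\section{Preliminaries}\label{sec:prelim}

\subsection{Deterministic background}
Fix $2\le p<\infty$ and an integer $m>d/p+1$. Then $m\ge2$ and $W^{m,p}\subset C^1(\overline\DD)$. We write $\|\cdot\|_k$ for the norm of $W^{k,p}(\DD)$, so that $\|\cdot\|_0$ is the $L^p$ norm, and $\|\cdot\|_{C^1}$ for the norm of $W^{1,\infty}(\DD)$. Set
\[
X_{m,p}=\{v\in W^{m,p}(\DD;\RR^d):\ \nabla\cdot v=0,\ v\cdot\nn|_{\partial\DD}=0\}.
\]
We use the Gagliardo--Nirenberg, Sobolev product and Moser inequalities (see \cite{AF} and \cite[Chapter 13]{Taylor}):
\begin{align}
\|v\|_{C^1}&\le C\|v\|_0^{\theta}\|v\|_m^{1-\theta},&&\theta=1-\tfrac{1+d/p}{m}\in(0,1),\label{eq:GN}\\
\|vz\|_k&\le C\|v\|_{m-1}\|z\|_k,&&0\le k\le m-1,\label{eq:mult}\\
\|\partial^\mu v\,\partial^\nu z\|_0&\le C\big(\|v\|_{L^\infty}\|z\|_k+\|v\|_k\|z\|_{L^\infty}\big),&&|\mu|+|\nu|\le k.\label{eq:Moser}
\end{align}

Let $P$ be the $L^2$-orthogonal projection onto divergence-free fields tangent to $\partial\DD$, and let $Q=I-P$. Thus $Qv=\nabla\pi$, where $\Delta\pi=\nabla\cdot v$ and $\partial_\nn\pi=v\cdot\nn$. Both projections are bounded on $W^{k,p}$ for every $k\ge0$ (see \cite{FM} for $k=0$ and \cite{ADN} for $k\ge1$). If $v\in W^{1,p}$ and $v\cdot\nn$ is the trace of $\phi\in W^{m,p}$, then regularity for the Neumann problem \cite{ADN} gives
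\begin{equation}\label{eq:ADN}
\|Qv\|_m\le C\big(\|\nabla\cdot v\|_{m-1}+\|\phi\|_m\big).
\end{equation}

\begin{lemma}[\bf Pressure bounds]\label{lem:pressure}
For $b,v\in X_{m,p}$,
\[
\|Q(b\cdot\nabla v)\|_m\le C\big(\|b\|_{C^1}\|v\|_m+\|b\|_m\|v\|_{C^1}\big),\qquad
\|Q(b\cdot\nabla v)\|_0\le C\|b\|_{C^1}\|v\|_0 .
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be a smooth function equal to the signed distance near $\partial\DD$, so that $\nn=\nabla\varrho$. The function $v\cdot\nabla\varrho$ vanishes on $\partial\DD$, hence so does its derivative along the tangent field $b$. Therefore, summing over repeated indices,
\[
\nabla\cdot(b\cdot\nabla v)=\partial_ib_j\,\partial_jv_i\ \text{ in }\DD,\qquad
(b\cdot\nabla v)\cdot\nn=-b_iv_j\,\partial_{ij}\varrho\ \text{ on }\partial\DD .
\]
The first bound follows from \eqref{eq:ADN} and \eqref{eq:Moser}. Both expressions are symmetric in $b$ and $v$, so $Q(b\cdot\nabla v)=Q(v\cdot\nabla b)$, which gives the second.
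\end{proof}

\subsection{Stochastic background}
Fix a stochastic basis $(\Omega,\FF,\mathbb P,\{\FF_t\},\mathcal W)$ with a complete right-continuous filtration. For $G\in\FF_0$ we write $\E_GY=\E[\one_GY]$. A process with values in a separable Banach space is called \emph{admissible} if it is predictable and almost every path is bounded on bounded intervals. Closed balls of $W^{k,p}$ are closed in $L^p$, so a $W^{k,p}$-valued process is predictable as soon as it is predictable in $L^p$.

Let $\WB^{k,p}$ be the space of sequences $g=(g_j)_{j\ge1}$ for which
\[
\|g\|_k^p:=\sum_{|\alpha|\le k}\int_\DD\Big(\sum_j|\partial^\alpha g_j|^2\Big)^{p/2}dx<\infty .
\]
By Khintchine's inequality, $\|g\|_k^p$ is comparable to the mean of $\|\sum_j\pm g_j\|_k^p$ over random signs. Hence a bounded operator $A:W^{k,p}\to W^{l,p}$ acts termwise from $\WB^{k,p}$ to $\WB^{l,p}$, with norm at most $C\|A\|$.

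If $g$ is admissible in $\WB^{k,p}$, then $\int_0^tg\dW$ is a continuous adapted process in $W^{k,p}$, and the Burkholder--Davis--Gundy inequality reads
\begin{equation}\label{eq:BDG}
\E\sup_{s\le t\le s+h}\Big\|\int_s^tg\dW\Big\|_k^p\le Ch^{p/2-1}\,\E\int_s^{s+h}\|g\|_k^p\,dt ;
\end{equation}
see \cite{Krylov,NVW}. By localization, if $\int_0^T\|g^n-g\|_k^p\,dt\to0$ almost surely, then the stochastic integrals converge uniformly on $[0,T]$ in probability.

\begin{lemma}[\bf Product rule]\label{lem:product}
Let $dV=f\,dt+g\dW$, where $V$ and $f$ are admissible in $W^{1,p}$ and $g$ is admissible in $\WB^{1,p}$. Let $A_t,A_t':W^{1,p}\to L^p$ be random operators whose norms are almost surely locally bounded in $t$. Assume that for every $z$ the processes $A_tz$ and $A'_tz$ are predictable and $A_tz=A_0z+\int_0^tA_s'z\,ds$. Then
\[
d(AV)=(A'V+Af)\,dt+Ag\dW\qquad\text{in }L^p.
\]
\end{lemma}

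\begin{proof}
Take a partition of $[0,t]$ and let $s_-<s\le s_+$ be the partition points adjacent to $s$. Since $A_{s_-}$ is $\FF_{s_-}$-measurable, telescoping gives
\[
A_tV(t)-A_0V(0)=\int_0^t\big(A_s'V(s_+)+A_{s_-}f(s)\big)\,ds+\int_0^tA_{s_-}g(s)\dW .
\]
Let the mesh tend to zero, using that $V$ is continuous in $W^{1,p}$ and $A$ is continuous in operator norm.
\end{proof}

\section{Conditions on the noise}\label{sec:noise}

We assume that $\sigma:[0,\infty)\times X_{m,p}\to\WB^{m,p}$ is Borel and that, for some nondecreasing function $\beta:[0,\infty)\to[0,\infty)$, all $t\ge0$ and all $v,z\in X_{m,p}$,
\begin{align}
\|\sigma(t,v)\|_m&\le\beta(\|v\|_{C^1})\,(1+\|v\|_m),\label{eq:growth}\\
\|\sigma(t,v)-\sigma(t,z)\|_0&\le\beta(\|v\|_{C^1}+\|z\|_{C^1})\,\|v-z\|_0.\label{eq:Lip}
\end{align}
From now on we suppress the argument $t$.

The hypotheses of \cite[Section 3.1]{GHV} contain both inequalities, with $L^\infty$ norms inside $\beta$. Every noise allowed in \cite[Theorem 4.3]{GHV} is therefore allowed here. That theorem also assumes Lipschitz bounds in $W^{m-1,p}$ and $W^{m,p}$ and growth bounds in $W^{m+1,p}$ and $H^{m+5}$, none of which we need.

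\section{Main result}\label{sec:result}

The notions of solution are those of \cite[Definitions 4.1 and 4.2]{GHV}. Stopping times may take the value $\infty$.

\begin{definition}[\bf Local and maximal pathwise solutions]
A \emph{local pathwise solution} is a pair $(u,\tau)$, where $\tau>0$ is a stopping time and $u$ is a predictable $X_{m,p}$-valued process, such that almost surely $u(\cdot\wedge\tau)\in C([0,\infty);X_{m,p})$ and
\begin{equation}\label{eq:sol}
u(t\wedge\tau)+\int_0^{t\wedge\tau}P(u\cdot\nabla u)\,ds=u(0)+\int_0^{t\wedge\tau}P\sigma(u)\dW,\qquad t\ge0 .
\end{equation}
A \emph{maximal pathwise solution} is a triple $(u,\{\tau_\ell\}_{\ell\ge1},\xi)$ such that each $(u,\tau_\ell)$ is a local pathwise solution, $\tau_\ell\uparrow\xi$, and
\begin{equation}\label{eq:blowup}
\sup_{t\le\tau_\ell}\|u(t)\|_{W^{1,\infty}}\ge\ell\qquad\text{on }\{\xi<\infty\}.
\end{equation}
\end{definition}

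\begin{theorem}[\bf Local existence and uniqueness]\label{thm:main}
Let $d\ge2$ and $2\le p<\infty$, let $m>d/p+1$ be an integer, and assume \eqref{eq:growth}--\eqref{eq:Lip}. On the given stochastic basis, every $\FF_0$-measurable $X_{m,p}$-valued random variable $u_0$ is the initial value of a maximal pathwise solution of \eqref{eq:E1}--\eqref{eq:E2}.

Two local pathwise solutions $(u_1,\tau)$ and $(u_2,\tau')$ agree on $[0,\tau\wedge\tau']$, almost surely on the event $\{u_1(0)=u_2(0)\}$. Two maximal pathwise solutions with the same initial value have the same $\xi$ and agree on $[0,\xi)$, almost surely.
\end{theorem}

No moment of $u_0$ is assumed, and $\DD$ need not be simply connected.

\section{The linear problem}\label{sec:linear}

Throughout this section $b$ is an admissible process in $X_{m,p}$.

\subsection{The flow}
For fixed $\omega$, let $\Phi_t(x)=x+\int_0^tb(s,\Phi_s(x))\,ds$. The field $b$ is bounded in $C^1(\overline\DD)$ locally in time, tangent to $\partial\DD$ and divergence-free. By classical ODE theory the $\Phi_t$ are volume-preserving $C^1$ diffeomorphisms of $\overline\DD$, continuous in $t$ and adapted. Put
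\[
S_tz=z\circ\Phi_t,\qquad M_t=\nabla\Phi_t,\qquad a_t=S_t\nabla b(t).
\]
The operators $S_t$ are isometries of $L^p$ and of $\WB^{0,p}$. Writing gradients as rows, we have for $z\in W^{1,p}$
\begin{gather}
M_t=I+\int_0^ta_sM_s\,ds,\qquad M_t^{-1}=I-\int_0^tM_s^{-1}a_s\,ds,\label{eq:M}\\
\nabla S_tz=(S_t\nabla z)M_t,\qquad \nabla S_t^{-1}z=S_t^{-1}(\nabla z\,M_t^{-1}),\label{eq:chain}\\
S_tz=z+\int_0^tS_s(b\cdot\nabla z)\,ds,\qquad S_t^{-1}z=z-\int_0^tb\cdot\nabla S_s^{-1}z\,ds.\label{eq:Sdot}
\end{gather}
These follow from the chain rule for smooth $z$, and then by density. For the last one, differentiate $(S_t^{-1}z)(\Phi_t(x))=z(x)$ in $t$.

\begin{lemma}[\bf Composition with the flow]\label{lem:S}
For $0\le k\le m$, the operators $S_t$ and $S_t^{-1}$ on $W^{k,p}$ are locally bounded and strongly continuous in $t$.
\end{lemma}

\begin{proof}
For $k=0$ this follows from the density of $C(\overline\DD)$ in $L^p$. Assume the claim for some $k\le m-1$. Since $a_tz=S_t(\nabla b\,S_t^{-1}z)$, inequality \eqref{eq:mult} shows that multiplication by $a_t$ is bounded on $W^{k,p}$, locally uniformly in $t$. The Picard series for the equations \eqref{eq:M} therefore converge in the norm of multipliers of $W^{k,p}$. So $M_t$ and $M_t^{-1}$ are such multipliers, and they are continuous in $t$ in that norm. Now \eqref{eq:chain} gives the claim for $k+1$.
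\end{proof}

\subsection{Transport with noise}
We compare the equation
\begin{equation}\label{eq:Eul}
dw+b\cdot\nabla w\,dt=f\,dt+g\dW
\end{equation}
with its Lagrangian form
\begin{equation}\label{eq:Lag}
S_tw(t)=w(0)+\int_0^tS_sf\,ds+\int_0^tS_sg\dW .
\end{equation}
Both are identities in $L^p$. We call $(f,g)$ the \emph{sources}. If \eqref{eq:Lag} holds, then by \eqref{eq:BDG} and the isometry property, for every $G\in\FF_0$ and every stopping time $\tau\le T$,
\begin{equation}\label{eq:basic}
\E_G\sup_{t\le\tau}\|w\|_0^p\le C_T\,\E_G\Big(\|w(0)\|_0^p+\int_0^\tau\big(\|f\|_0+\|g\|_0\big)^p\,dt\Big).
\end{equation}
The constant does not depend on $b$.

\begin{lemma}[\bf Eulerian and Lagrangian forms]\label{lem:transport}
Let $w(0)$ be $\FF_0$-measurable with values in $W^{1,p}$, and let $f$ and $g$ be admissible in $W^{1,p}$ and $\WB^{1,p}$.
\begin{itemize}
\item[(i)] If $w$ satisfies \eqref{eq:Lag}, then it satisfies \eqref{eq:Eul}, and $\partial_iw$ satisfies \eqref{eq:Lag} with sources $(\partial_if-\partial_ib\cdot\nabla w,\ \partial_ig)$.
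\item[(ii)] If $w$ is admissible in $W^{m,p}$ and satisfies \eqref{eq:Eul}, then it satisfies \eqref{eq:Lag}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:product} to $V=Sw$, for which $dV=Sf\,dt+Sg\dW$ in $W^{1,p}$. The choice $A_t=S_t^{-1}$ gives \eqref{eq:Eul}, by \eqref{eq:Sdot}. Next take $A_tz=\nabla z\,M_t^{-1}$. By \eqref{eq:chain} and \eqref{eq:M} we have $A_tS_tz=S_t\nabla z$ and $A_t'z=-(A_tz)a_t$, so
\[
d(S\nabla w)=S(\nabla f-\nabla w\,\nabla b)\,dt+S\nabla g\dW .
\]
(ii) Here $b\cdot\nabla w$ is admissible in $W^{m-1,p}\subset W^{1,p}$. Apply Lemma~\ref{lem:product} to $V=w$ and $A_t=S_t$, and use \eqref{eq:Sdot}.
\end{proof}

\subsection{The linear Euler equation}

\begin{proposition}[\bf Solution of the linear problem]\label{prop:linear}
Let $u_0$ be $\FF_0$-measurable with values in $X_{m,p}$, and let $g=Pg$ be admissible in $\WB^{m,p}$. Then
\begin{equation}\label{eq:linear}
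du+P(b\cdot\nabla u)\,dt=g\dW,\qquad u(0)=u_0,
\end{equation}
has an adapted solution with paths in $C([0,\infty);X_{m,p})$. It is unique, on any interval $[0,T]$, among admissible processes in $X_{m,p}$. For every $G\in\FF_0$ and every stopping time $\tau\le T$,
\begin{equation}\label{eq:tame}
\E_G\sup_{t\le\tau}\|u\|_m^p\le C_T\,\E_G\Big(\|u_0\|_m^p+\int_0^\tau\big(\|b\|_{C^1}\|u\|_m+\|b\|_m\|u\|_{C^1}+\|g\|_m\big)^p\,dt\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} By Lemmas~\ref{lem:pressure} and~\ref{lem:S}, the operators $K_tz=S_tQ(b\cdot\nabla PS_t^{-1}z)$ are bounded on $W^{m,p}$, locally uniformly in $t$. Consider
\[
V(t)=u_0+\int_0^tK_sV(s)\,ds+\int_0^tS_sg\dW .
\]
The last term is a given continuous adapted process in $W^{m,p}$. Picard iteration for each fixed $\omega$ therefore yields a continuous adapted solution $V$. Then $u=S^{-1}V$ is continuous in $W^{m,p}$ and satisfies \eqref{eq:Lag} with $f=Q(b\cdot\nabla Pu)$. By Lemma~\ref{lem:transport}(i),
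\[
du+b\cdot\nabla u\,dt=Q(b\cdot\nabla Pu)\,dt+g\dW .
\]
Applying $Q$, we see that $q=Qu$ solves $\partial_tq+Q(b\cdot\nabla q)=0$ with $q(0)=0$. Hence
\[
\frac{d}{dt}\|q\|_{L^2}^2=-2(b\cdot\nabla q,q)_{L^2}=0 .
\]
So $u=Pu$ takes values in $X_{m,p}$ and solves \eqref{eq:linear}.

\emph{Uniqueness.} The difference $z=Pz$ of two solutions satisfies $\partial_tz+P(b\cdot\nabla z)=0$ with $z(0)=0$. The same computation gives $z=0$.

\emph{The estimate.} We claim that for $|\alpha|\le m$ the process $\partial^\alpha u$ satisfies \eqref{eq:Lag} with sources $(\partial^\alpha f+r_\alpha,\partial^\alpha g)$, where $r_0=0$ and $r_\alpha$ is a linear combination of components of
\[
\partial^\mu\nabla b\;\partial^\nu\nabla u,\qquad|\mu|+|\nu|=|\alpha|-1 .
\]
Indeed, if this holds for some $|\alpha|\le m-1$, then the sources are admissible in $W^{1,p}$ and $\WB^{1,p}$ by \eqref{eq:Moser}. Lemma~\ref{lem:transport}(i) then gives the claim for $\alpha+e_i$, with $r_{\alpha+e_i}=\partial_ir_\alpha-\partial_ib\cdot\nabla\partial^\alpha u$. By Lemma~\ref{lem:pressure} and \eqref{eq:Moser},
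\[
\|\partial^\alpha f+r_\alpha\|_0\le C\big(\|b\|_{C^1}\|u\|_m+\|b\|_m\|u\|_{C^1}\big).
\]
Summing \eqref{eq:basic} over $|\alpha|\le m$ gives \eqref{eq:tame}.
\end{proof}

\section{Construction of the maximal solution}\label{sec:construction}

In this section $C_R$ denotes constants that depend only on $R$, $\beta$, $m$, $p$ and $\DD$.

\subsection{Stability and uniqueness}

\begin{lemma}[\bf Stability in $L^p$]\label{lem:stab}
Let $G\in\FF_0$ and let $\tau\le R$ be a stopping time. For $i=1,2$, let $u_i$ and $b_i$ be admissible in $X_{m,p}$ and satisfy
\[
du_i+P(b_i\cdot\nabla u_i)\,dt=P\sigma(b_i)\dW\qquad\text{on }[0,\tau].
\]
Suppose that on $G$ we have $u_1(0)=u_2(0)$ and $\|u_i\|_{C^1},\|b_i\|_{C^1}\le R$ throughout $[0,\tau]$. Then
\[
\E_G\sup_{t\le\tau}\|u_1-u_2\|_0^p\le C_R\sum_{i=1,2}\E_G\int_0^\tau\|u_i-b_i\|_0^p\,dt .
\]
\end{lemma}

\begin{proof}
The process $w=(u_1-u_2)(\cdot\wedge\tau)$ solves \eqref{eq:Eul} with
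\[
b=b_1,\qquad f=Q(b_1\cdot\nabla w)-P\big((b_1-b_2)\cdot\nabla u_2\big),\qquad g=P\big(\sigma(b_1)-\sigma(b_2)\big)
\]
on $[0,\tau]$, and with $b=f=g=0$ afterwards. By Lemma~\ref{lem:transport}(ii), the bound \eqref{eq:basic} applies. On $G$, Lemma~\ref{lem:pressure} and \eqref{eq:Lip} give
\[
\|f\|_0+\|g\|_0\le C_R\big(\|w\|_0+\|u_1-b_1\|_0+\|u_2-b_2\|_0\big).
\]
Apply Gr\"onwall's inequality to the bounded function $t\mapsto\E_G\sup_{s\le t\wedge\tau}\|w\|_0^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: uniqueness]
Let $(u_1,\tau)$ and $(u_2,\tau')$ be local solutions, stopped at $\tau\wedge\tau'$. Apply Lemma~\ref{lem:stab} with $b_i=u_i$, the event $G=\{u_1(0)=u_2(0),\ \|u_1(0)\|_{C^1}<R\}$ and the stopping time
\[
\tau\wedge\tau'\wedge R\wedge\inf\{t:\max_i\|u_i(t)\|_{C^1}\ge R\}.
\]
The right side of the estimate vanishes, and letting $R\to\infty$ proves local uniqueness.

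Now let $(u,\{\tau_\ell\},\xi)$ be a maximal solution and $(u',\tau')$ a local solution with the same initial value. On $\{\xi<\tau'\}$ the process $u'$ is bounded in $C^1$ on $[0,\xi]$ and equals $u$ on every $[0,\tau_\ell]$, which contradicts \eqref{eq:blowup}. So $\tau'\le\xi$ almost surely. It follows that two maximal solutions have the same $\xi$ and agree before it.
\end{proof}

\subsection{The delayed scheme}
For $n\ge1$ put $h=2^{-n}$ and consider
\begin{equation}\label{eq:scheme}
du^n+P(b^n\cdot\nabla u^n)\,dt=P\sigma(b^n)\dW,\qquad b^n(t)=u^n\big((t-h)^+\big),\qquad u^n(0)=u_0 .
\end{equation}
Once $u^n$ is known on $[0,jh]$, the process $b^n$ is known on $[0,(j+1)h]$, and Proposition~\ref{prop:linear} extends $u^n$ to that interval. So \eqref{eq:scheme} has an adapted solution with paths in $C([0,\infty);X_{m,p})$. For integers $R\ge1$ define
\begin{gather*}
N_n(t)=\sup_{s\le t}\|u^n(s)\|_{C^1},\qquad \rho_n^R=R\wedge\inf\{t:N_n(t)\ge R\},\qquad G_R=\{\|u_0\|_m+\|u_0\|_{C^1}<R\},\\
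Y_n^R=\one_{G_R}\sup_{t\le\rho_n^R}\|u^n\|_m,\qquad
\delta_n^R=\one_{G_R}\sup_{t\le\rho_n^R\wedge\rho_{n+1}^R}\|u^{n+1}-u^n\|_{C^1}.
\end{gather*}

\begin{lemma}[\bf Uniform estimates]\label{lem:bounds}
We have $\E(Y_n^R)^p\le C_R$ and $\E(\delta_n^R)^p\le C_R\,2^{-n\theta p/2}$.
\end{lemma}

\begin{proof}
Write $G=G_R$ and $\rho_n=\rho^R_n$. On $G$ we have $\|u^n\|_{C^1},\|b^n\|_{C^1}\le R$ throughout $[0,\rho_n]$. By \eqref{eq:growth}, the integrand in \eqref{eq:tame} is then at most $C_R(1+\sup_{s\le t}\|u^n(s)\|_m^p)$. Stop also when $\|u^n\|_m$ reaches a level $L>R$, apply Gr\"onwall's inequality, and let $L\to\infty$. This gives the first bound.

On $G$ and up to time $\rho_n$, both $\|P(b^n\cdot\nabla u^n)\|_0$ and $\|P\sigma(b^n)\|_0$ are at most $C_R$. For the second, use \eqref{eq:Lip} with $z=0$ and \eqref{eq:growth} with $v=0$. Integrating \eqref{eq:scheme} over $[(t-h)^+,t]$ and using \eqref{eq:BDG}, we obtain
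\[
\E_G\big[\one_{\{t\le\rho_n\}}\|u^n(t)-b^n(t)\|_0^p\big]\le C_R\,h^{p/2}.
\]
Lemma~\ref{lem:stab} now yields
\[
\E_G\sup_{t\le\rho_n\wedge\rho_{n+1}}\|u^{n+1}-u^n\|_0^p\le C_R\,2^{-np/2}.
\]
The second bound follows from this and the first, by \eqref{eq:GN} and H\"older's inequality.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}: existence]
By Lemma~\ref{lem:bounds} and Fatou's lemma, almost surely
\begin{equation}\label{eq:as}
\sum_n\delta_n^R<\infty\quad\text{and}\quad\liminf_{n\to\infty}Y_n^R<\infty\qquad\text{for all integers }R\ge1 .
\end{equation}
In the first two steps we fix such an $\omega$ and consider only integers $R$ so large that $\omega\in G_R$.

\emph{Step 1: the time of existence.} We claim that
\begin{equation}\label{eq:key}
\big|N_{n+1}(t)\wedge R-N_n(t)\wedge R\big|\le\delta_n^R\qquad\text{for all }t\in[0,R].
\end{equation}
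For $t\le\rho:=\rho_n^R\wedge\rho_{n+1}^R$ this is the triangle inequality. If $\rho<t\le R$, then one of $N_n(\rho)$ and $N_{n+1}(\rho)$ equals $R$, so the other is at least $R-\delta_n^R$. Both functions are nondecreasing, so both terms in \eqref{eq:key} lie in $[R-\delta_n^R,R]$. This proves the claim.

By \eqref{eq:as} and \eqref{eq:key}, the continuous functions $N_n\wedge R$ converge uniformly on $[0,R]$ for every large $R$. Hence $N=\lim_nN_n$ exists and is a continuous nondecreasing function from $[0,\infty)$ to $[0,\infty]$, with $N(0)=\|u_0\|_{C^1}<\infty$. As a process, $N$ is adapted. Define the stopping times
\[
\xi=\inf\{t:N(t)=\infty\},\qquad\tau_\ell=\inf\{t:N(t)\ge N(0)+\ell\}.
\]
By continuity of $N$ we have $0<\tau_\ell\uparrow\xi$. If $\xi<\infty$, then also $\tau_\ell<\xi$ and $N(\tau_\ell)\ge\ell$.

\emph{Step 2: convergence before $\xi$.} Let $T<\xi$ and take $R>T+N(T)$. Then $T\le\rho_n^R$ for all large $n$. By the first part of \eqref{eq:as}, $u^n$ converges in $C([0,T];C^1(\overline\DD))$ to a limit $u$. By uniform continuity of $u$, so does $b^n$. By the second part of \eqref{eq:as} and weak lower semicontinuity of the norm, $u$ is bounded in $X_{m,p}$ on $[0,T]$.

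This defines $u$ on $[0,\xi)$, and we set $u=0$ afterwards. Since $N(t)=\sup_{s\le t}\|u(s)\|_{C^1}$ for $t<\xi$, Step 1 gives \eqref{eq:blowup}.

\emph{Step 3: the equation and continuity.} Fix $\ell$. For every finite $T$ we have $T\wedge\tau_\ell<\xi$, so Step 2 applies on $[0,T\wedge\tau_\ell]$. Thus $u(\cdot\wedge\tau_\ell)=\lim_nu^n(\cdot\wedge\tau_\ell)$ is admissible in $X_{m,p}$, and $u=\lim_\ell\one_{[0,\tau_\ell]}u$ is predictable. Almost surely and uniformly on $[0,T\wedge\tau_\ell]$,
\[
P(b^n\cdot\nabla u^n)\to P(u\cdot\nabla u)\ \text{ in }L^p,\qquad P\sigma(b^n)\to P\sigma(u)\ \text{ in }\WB^{0,p},
\]
the latter by \eqref{eq:Lip}. Passing to the limit in probability in \eqref{eq:scheme} gives \eqref{eq:sol} with $\tau=\tau_\ell$.

In other words, $u(\cdot\wedge\tau_\ell)$ is an admissible solution of the linear problem \eqref{eq:linear} with
\[
b=\one_{[0,\tau_\ell]}\,u,\qquad g=\one_{[0,\tau_\ell]}\,P\sigma(u),
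\]
and $g$ is admissible in $\WB^{m,p}$ by \eqref{eq:growth}. By Proposition~\ref{prop:linear}, the only admissible solution has continuous paths in $X_{m,p}$. So each $(u,\tau_\ell)$ is a local pathwise solution, and $(u,\{\tau_\ell\},\xi)$ is maximal.
\end{proof}

\end{document}
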